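\documentclass[fleqn]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\def\R{\mathbb R}
\def\D{\mathrm D}
\def\d{\mathrm d}
\def\i{\mathrm i}
\def\e{\mathrm e}
\def\E{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Arbitrary dissipation]{On decay estimates for waves with arbitrary time-dependent dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove an explicit estimate for the fundamental solution of $u_{tt}-\Delta u+2b(t)u_t=0$, valid for
every locally integrable $b\ge0$. Its exponent has the optimal constant and is of the correct order on
average over each dyadic band of frequencies. We deduce a necessary and sufficient condition for energy
decay, sharp Matsumura-type estimates and a diffusion phenomenon, all without periodicity or regularity
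of $b$. Wirth's conjecture that $tb(t)\to\infty$ suffices for the estimates known in the regular case is
disproved, even for smooth monotone $b$, and a corrected form of it is proved.
\end{abstract}
\maketitle

For constant $b>0$, solutions of the Cauchy problem
\begin{equation}\label{eq:CP}
 u_{tt}-\Delta u+2b(t)u_t=0,\qquad u(0,\cdot)=u_1,\quad u_t(0,\cdot)=u_2
\end{equation}
on $\R^n$ decay like solutions of the heat equation \cite{Mat76}. Wirth \cite{Wir07} extended this to
monotone coefficients with $tb(t)\to\infty$ and symbol-like bounds on the derivatives. His basic estimate is
\begin{equation}\label{eq:conj}
 \|\nabla u(t,\cdot)\|_{L^2}\lesssim\Big(1+\int_0^t\frac{\d\tau}{b(\tau)}\Big)^{-1/2}
 \big(\|u_1\|_{H^1}+\|u_2\|_{L^2}\big).
\end{equation}
In \cite{Wir08} he obtained the rates of the constant case for periodic $b$ which are continuous, of bounded
variation and positive a.e. He conjectured there that the results of \cite{Wir07} need no assumption on
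derivatives once $tb(t)\to\infty$; see also \cite{Wir10}. The closest results known to us concern
coefficients within constant factors of a regular profile. Vargas Junior and da Luz \cite{VL21} treat
$b\approx(1+t)^\gamma$, $|\gamma|<1$, and Aslan and Ebert \cite{AE23} and Ghisi and Gobbino \cite{GG24} treat
$b\approx1/t$. The last paper shows that resonances can slow down the decay. It also suggests that a
coefficient between two different profiles obeys the worse of the two rates. For bounded, uniformly
continuous damping on compact manifolds see \cite{Kle23}. For a single frequency, criteria for asymptotic
stability under lower bounds on $b$ are due to Smith \cite{Smi61} and to Hatvani, Krisztin and Totik
\cite{HKT95}; small damping is studied in \cite{Hat96}.

We assume only that $b\ge0$ is locally integrable on $[0,\infty)$. Our main result is that the energy
carried by the frequency $\xi$ is reduced between the times $s$ and $t$ at least by the factor
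$\e^{-\Psi(t,s,|\xi|)}$, where
\begin{equation}\label{eq:Psi}
 \Psi(t,s,\rho)=4\iint_{s<\sigma<\tau<t}\sin^2\big(\rho(\tau-\sigma)\big)\,b(\sigma)b(\tau)\,
 \e^{-2\int_\sigma^\tau b}\,\d\sigma\,\d\tau .
\end{equation}
We also prove converse estimates. In the applications the role of $\int_0^t1/b$ is taken by the function
appearing in Smith's criterion,
\begin{equation}\label{eq:G}
 G(t)=\int_0^tg(\tau)\,\d\tau,\qquad g(\tau)=\int_0^\tau\e^{-2\int_\sigma^\tau b}\,\d\sigma .
\end{equation}
The energy of every solution tends to zero if and only if $\int_0^\infty b=G(\infty)=\infty$. The
conjectured estimate \eqref{eq:conj} turns out to be false. But if $tb(t)\to\infty$ is replaced by
$b(t)^2G(t)\to\infty$, then all Matsumura-type estimates hold with the rate $1+G$, and this rate is sharp. For bounded
coefficients the exact threshold for these estimates in the scale of powers is $b\gtrsim t^{-1/2}$.

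Some of our tools are known. Polar coordinates are used as in \cite{GG24}, and the partition of time into
intervals of equal damping comes from \cite{HKT95}. Applying Poisson's formula to the logarithm of a
transmission coefficient is a standard device in Szeg\H o theory, cf.\ \cite{BD20}. The functional $\Psi$
and the group property of its resonant frequencies have analogues in the local limit theory of
inhomogeneous Markov chains \cite{DS23}. No result of these papers is needed in the proofs.

Section~\ref{sec1} deals with the fundamental solution and leads to the main result,
Theorem~\ref{thm1}. Section~\ref{sec2} contains the consequences for \eqref{eq:CP}: the criterion for
energy decay (Theorem~\ref{thm2}), energy and dispersive estimates (Theorems~\ref{thm3}--\ref{thm6}), the
diffusion phenomenon (Theorem~\ref{thm7}) and the counter-examples (Theorem~\ref{thm8}).

\section{The fundamental solution}\label{sec1}

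Write $\rho=|\xi|>0$ and $[\rho]=\min(1,\rho)$. The vector $V=(\rho\hat u,\hat u_t)^T$ solves
\begin{equation}\label{eq:sys}
 V'=\begin{pmatrix}0&\rho\\-\rho&-2b(t)\end{pmatrix}V .
\end{equation}
Let $\E(t,s,\rho)$, $0\le s\le t$, be the fundamental solution of this system and $\|\cdot\|$ the Euclidean
operator norm. Conditions on $b$ are understood outside a null set. We put
\[
 \Lambda(t)=\exp\Big(2\int_0^tb\Big),\qquad K(\tau,\sigma)=\frac{\Lambda(\sigma)}{\Lambda(\tau)},\qquad
 \d\nu=2b(t)\,\d t,
\]
so that $\Psi=\iint\sin^2(\rho(\tau-\sigma))K(\tau,\sigma)\,\d\nu(\sigma)\d\nu(\tau)$. The $\nu$-integral of
$K$ over $[s,t]$ with respect to either variable, the other being the appropriate endpoint, is $1-K(t,s)$.
Hence, for $s\le r\le t$,
\begin{gather}
 0\le\Psi(t,s,\rho)-\Psi(t,r,\rho)-\Psi(r,s,\rho)\le1,\label{eq:add}\\
 \Psi(t,s,\rho)\le\log\frac{\Lambda(t)}{\Lambda(s)},\qquad \Psi(t,0,\rho)\le2\rho^2G(t).\label{eq:triv}
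\end{gather}
For the last bound use $\sin^2x\le x^2$, write $(\tau-\sigma)^2=2\iint_{\sigma<\sigma'<\tau'<\tau}\d\sigma'\d\tau'$
and integrate in $\sigma,\tau$ first. From $g'+2bg=1$ we get $t=g(t)+\int_0^tg\,\d\nu$ and
$G(t)=\frac12g(t)^2+\int_0^tg^2\d\nu$. With $g\le t$ and the Cauchy--Schwarz inequality this gives
\begin{equation}\label{eq:gG}
 g^2\le2G\le t^2,\qquad t^2\le(2+\log\Lambda)\,G,\qquad G(t)\le\int_0^t\frac{\d\tau}{2b(\tau)} .
\end{equation}

We cut $[s,t]$ into \emph{blocks} $I_k=[t_k,t_{k+1}]$, $0\le k\le J$, of lengths $l_k$. Here $J$ is the
integer part of $\nu([s,t])$, $t_k$ is for $k\le J$ the first time $\ge s$ with $\nu([s,t_k])=k$, and $t_{J+1}=t$.
We set
\begin{equation}
 S(t,s,\eta)=\sum_{k=0}^J\min(1,\eta^2l_k^2).
\end{equation}
With the convention $l_{-1}=g(s)$ we have
\begin{equation}\label{eq:gblock}
 g(\tau)\le\sum_{i=-1}^k\e^{1+i-k}\,l_i,\qquad\tau\in I_k .
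\end{equation}

\subsection{A phase based approach for all frequencies}\label{sec11}
Since $\E$ is real, it suffices to estimate real solutions $V\ne0$. The function $z=V_1+\i V_2$ satisfies
$z'=-\i\rho z-b(z-\bar z)$. Let
\[
 \phi(\tau)=\e^{2\i\rho\tau},\qquad\omega=\phi\,z/\bar z,\qquad
 q=1-\re(\phi\bar\omega)=\tfrac12|\phi-\omega|^2 .
\]
Then $z'/z=-\i\rho-b+b\phi\bar\omega$. The real part of this identity gives
\begin{equation}\label{eq:Q}
 |V(t)|^2=\e^{-Q(t)}|V(s)|^2,\qquad Q(t)=\int_s^tq\,\d\nu .
\end{equation}
The imaginary part gives $\omega'=2\i b\,\omega\im(\phi\bar\omega)$, that is,
\begin{equation}\label{eq:omega}
 \omega'+2b\omega=2b(\phi+q\omega).
\end{equation}
The point is that the only nonlinear term in \eqref{eq:omega} has modulus $2bq$, which is exactly the rate of energy
loss. Define
\[
 m(\tau)=K(\tau,s)\omega(s)+\int_s^\tau K(\tau,\sigma)\phi(\sigma)\,\d\nu(\sigma),\qquad
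 r(\tau)=\int_s^\tau K(\tau,\sigma)q(\sigma)\,\d\nu(\sigma).
\]
As an average of unimodular numbers, $m$ satisfies $|m|\le1$. From \eqref{eq:omega} and $r'+2br=2bq$ we obtain
\begin{equation}\label{eq:r}
 |\omega-m|\le r,\qquad Q(t)=r(t)+\int_s^tr\,\d\nu .
\end{equation}
In particular $Y=1-|m|^2\le2(1-|m|)\le2r$. Moreover $Y(s)=0$, and $m'=2b(\phi-m)$ implies
$Y'=4b\,(1-\re(\phi\bar m)-Y)$. Therefore
\[
 \int_s^t\big(1-\re(\phi\bar m)\big)\,\d\nu=\tfrac12Y(t)+\int_s^tY\,\d\nu\le2Q(t).
\]
On the other hand, by the definition of $m$,
\[
 1-\re\big(\phi(\tau)\bar m(\tau)\big)\ge2\int_s^\tau K(\tau,\sigma)\sin^2\big(\rho(\tau-\sigma)\big)\,\d\nu(\sigma).
\]
Thus $Q(t)\ge\Psi(t,s,\rho)$ for every real solution, and $\|\E\|^2\le\e^{-\Psi}$ follows from \eqref{eq:Q}.

For constant $b>\rho$ and $t\to\infty$ we have $\Psi/t\to b\rho^2/(b^2+\rho^2)$, while
$t^{-1}\log\|\E\|^{-2}\to2(b-\sqrt{b^2-\rho^2})$. The quotient of these limits tends to $1$ as $\rho\to0$.
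So $\Psi$ cannot be replaced by $c\Psi$ with $c>1$.

\subsection{A bound from below}\label{sec12}
We claim that $\Psi=\Psi(t,s,\rho)<1/80$ implies $\|\E(t,s,\rho)\|^2>1/2$. Since
$\|\E\|^2\ge\det\E=K(t,s)$, we may assume $K(t,s)\le1/2$. For $s\le\sigma\le\tau$ we have
$K(\tau,s)K(\sigma,s)\le K(\tau,\sigma)$, so
\[
 \int_s^t\!\!\int_s^t|\phi(\tau)-\phi(\sigma)|^2K(\tau,s)K(\sigma,s)\,\d\nu(\tau)\d\nu(\sigma)\le8\Psi .
\]
As $\int_s^tK(\sigma,s)\d\nu(\sigma)\ge1/2$, there is a $\sigma_0$ with
$\int_s^t|\phi(\tau)-\phi(\sigma_0)|^2K(\tau,s)\d\nu(\tau)\le16\Psi$. Take a solution with
$\omega(s)=\phi(\sigma_0)$. Jensen's inequality for the average $m$ yields
$\int_s^t|\phi-m|^2\d\nu\le16\Psi+4\Psi<1/4$. By \eqref{eq:r} we have $q\le|\phi-m|^2+r^2$ and
$\int_s^\tau r^2\d\nu\le Q(\tau)^2$. Hence $Q(\tau)<1/4+Q(\tau)^2$ on $[s,t]$. The continuous function $Q$
starts at $0$ and cannot take the value $1/2$. Thus $\|\E\|^2\ge\e^{-1/2}$, which proves the claim.

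If $\Psi(\infty,0,\rho)<\infty$, then $\Psi(\infty,s,\rho)<1/80$ for large $s$. Since $\E(s,0,\rho)$ is
invertible, $\|\E(t,0,\rho)\|$ then stays away from zero.

\subsection{Treatment of dyadic frequency bands}\label{sec13}
Fix $s\le t$ and $\eta>0$, and let $S=S(t,s,\eta)$. All constants in this subsection are absolute. The
mean of $\sin^2(\rho x)$ over $\eta\le\rho\le2\eta$ is $\gtrsim\min(1,\eta^2x^2)$. For $1\le k\le J-2$,
$\sigma\in I_{k-1}$ and $\tau\in I_{k+1}$ we have $\tau-\sigma\ge l_k$ and $K(\tau,\sigma)\ge\e^{-3}$.
Hence the mean of $\Psi$ over this band is at least $cS-C$.

To bound $\E$ from below we allow complex $\rho$ with $\im\rho\ge0$ and solve
\[
 z'=-\i\rho z-b(z-\tilde z),\qquad\tilde z'=\i\rho\tilde z+b(z-\tilde z),\qquad z(s)=1,\quad\tilde z(s)=0 .
\]
For $\rho>0$ this is \eqref{eq:sys} in the variables $V_1\pm\i V_2$, so $|z(t)|\le\|\E(t,s,\rho)\|$. From
\[
 (|z|^2-|\tilde z|^2)'+2b\,(|z|^2-|\tilde z|^2)=2\im\rho\,(|z|^2+|\tilde z|^2)\ge0
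\]
we see that $|\tilde z|<|z|$. Put $p=1-\tilde z/z$ and $F(\rho)=\int_s^tbp\,\d\tau$. Then $F$ is holomorphic in the
upper half-plane, bounded and continuous on its closure, and $\re F\ge0$. Since $z'/z=-\i\rho-bp$, we have
$\log\|\E\|^{-1}\le\re F(\rho)$ for $\rho>0$. Poisson's formula gives
\begin{equation}\label{eq:Poisson}
 \re\big(2F(\i\eta)-F(2\i\eta)\big)=\frac6\pi\int_\R\frac{\eta^3\re F(\rho)\,\d\rho}{(\rho^2+\eta^2)(\rho^2+4\eta^2)}
 \gtrsim\frac1\eta\int_\eta^{2\eta}\log\|\E(t,s,\rho)\|^{-2}\,\d\rho .
\end{equation}
Let $p_j$ be the function $p$ for $\rho=\i j\eta$, $j=1,2$. It solves
\begin{equation}\label{eq:pj}
 p_j'=2j\eta(1-p_j)-bp_j(2-p_j),\qquad p_j(s)=1,
\end{equation}
so it is real with $0<p_j\le1$. Integration gives
$2F(\i j\eta)=1-p_j(t)+2j\eta\int_s^t(1-p_j)\d\tau+\int_s^tbp_j^2\d\tau$. Using $p_2-p_1\le p_2(1-p_1)$ we find
\begin{equation}\label{eq:FF}
 4F(\i\eta)-2F(2\i\eta)\le2+4\eta\int_s^tp_2(1-p_1)\,\d\tau+\int_s^tp_1^2\,\d\nu .
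\end{equation}
Put $x_k=\min(1,\eta l_k)$. The integral of $2j\eta(1-p_j)$ over $I_k$ is at most $4\eta l_k$, and by
\eqref{eq:pj} at most $3/2$. So it is at most $4x_k$. Since $p_j'+bp_j\le2j\eta(1-p_j)$, it follows that
\[
 p_j\lesssim y_k:=\e^{-k/2}+\sum_{i=0}^k\e^{(i-k)/2}x_i\qquad\text{on }I_k .
\]
By Young's inequality $\sum y_k^2\lesssim1+S$. Hence \eqref{eq:FF} is
$\lesssim1+\sum(x_ky_k+y_k^2)\lesssim1+S$, and so is the right-hand side of \eqref{eq:Poisson}.

\subsection{Exclusion of resonances}\label{sec14}
At an individual frequency $\Psi$ is much smaller than $S$ if $b$ concentrates near an arithmetic progression
of step $\pi/\rho$. We give two ways of controlling this. The first uses the complete blocks of $[0,\infty)$.
\begin{itemize}
\item[(U)] $\int_0^\infty b=\infty$, and the functions $x\mapsto l_kb(t_k+l_kx)$, $k\ge0$, are uniformly
integrable on $[0,1]$.
\end{itemize}
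This holds, for instance, if $b$ is periodic and not a.e.\ zero, or if $b$ is bounded and
$\inf_s\int_s^{s+T}b>0$ for some $T$. In both cases $l_k\approx1$.

For fixed $\sigma$ and $0<\varepsilon<1$, the set of $\tau\in I_k$ with
$|\sin\rho(\tau-\sigma)|\le\varepsilon[\rho l_k]$ consists of at most $2+\rho l_k/\pi$ intervals of length at
most $\pi\varepsilon[\rho l_k]/\rho$. So its measure is at most $8\varepsilon l_k$. Under (U) we can fix
$\varepsilon$ so that this set always has $\nu$-measure at most $1/2$. Then
$\Psi(t_{k+1},t_k,\rho)\ge\varepsilon^2[\rho l_k]^2/(4\e)$, and \eqref{eq:add} gives
$\Psi(t,0,\rho)\ge cS(t,0,\rho)-C$. If $b$ has period $T$ and is not a.e.\ zero, the same argument on $[t,t+T]$
gives $\Psi(t+T,t,\rho)\gtrsim[\rho]^2$ uniformly in $t$.

The second way is a pointwise lower bound. Assume that $b\ge b_0>0$ on $[s,t]$, where $1/b_0$ is Lipschitz
with $0\le(1/b_0)'\le1$. Nothing is assumed from above. Let $\beta_k=b_0(t_k)$ and $\beta_{-1}=\beta_0$.
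Since $\int_{I_k}b_0\le1/2$ and $|(\log b_0)'|\le b_0$, we have $\e^{-1/2}\beta_k\le b_0\le\beta_k$ on $I_k$ and
$\beta_kl_k\le1$ for $k\ge0$. Put $f_k=\min(\rho^2l_k^2,\beta_kl_k)$. We first show that
\begin{equation}\label{eq:fk}
 \Psi(t_{k+2},t_{k-1},\rho)\gtrsim f_k,\qquad1\le k\le J-2 .
\end{equation}
Let $I_j$ be the longest of $I_{k-1},I_k,I_{k+1}$. If $\rho l_j\le\pi/6$, then
$\rho l_k\le\rho(\tau-\sigma)\le\pi/2$ for $\sigma\in I_{k-1}$, $\tau\in I_{k+1}$, and these pairs contribute
$\gtrsim\rho^2l_k^2$. If $\rho l_j>\pi/6$, then for every $\sigma$
\[
 \int_{I_j}\sin^2\big(\rho(\tau-\sigma)\big)\,\d\nu(\tau)\ge
 \e^{-1/2}\beta_jl_j\Big(1-\frac{|\sin\rho l_j|}{\rho l_j}\Big)\gtrsim\beta_kl_k ,
\]
and the pairs in $I_j\times I_j$ contribute $\gtrsim\beta_kl_k$. This proves \eqref{eq:fk}. As $f_k\le1$ for
$k\ge0$, \eqref{eq:add} yields $\sum_{k=0}^Jf_k\lesssim1+\Psi(t,s,\rho)$.

Next let $X_k=\int_{I_k}\min(\rho^2g,b_0)\,\d\tau$. If $f_k=\beta_kl_k$, then $X_k\le f_k$. Otherwise
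$f_k=\rho^2l_k^2$, and by \eqref{eq:gblock}
\[
 X_k\le\e\sum_{i=-1}^k\min\big(\e^{i-k}\rho^2l_il_k,\ \beta_kl_k\big).
\]
The $i$-th minimum is at most its first entry, $\e^{i-k}(\rho^2l_i^2f_k)^{1/2}$. It is also at most the geometric
mean of its entries, which does not exceed $\e^{(i-k)/2}(\beta_il_if_k)^{1/2}$ because $\beta_k\le\beta_i$. So in
both cases $X_k\le\e\sum_{i\le k}\e^{(i-k)/2}(f_if_k)^{1/2}$. Young's inequality gives
$\sum_kX_k\lesssim\sum_{k=-1}^Jf_k$, and $f_{-1}\le b_0(s)g(s)$.

\subsection{Collection of results} The four preceding subsections prove the following.

\begin{thm}\label{thm1}
Let $b\ge0$ be locally integrable, $0\le s\le t$ and $\rho,\eta>0$.
\begin{enumerate}
\item We have
\[ \|\E(t,s,\rho)\|^2\le\e^{-\Psi(t,s,\rho)} . \]
The constant $1$ in front of $\Psi$ is optimal.
\item If $\Psi(t,s,\rho)<1/80$, then $\|\E(t,s,\rho)\|^2>1/2$. Moreover, $\E(t,0,\rho)\to0$ as $t\to\infty$ if
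and only if $\Psi(\infty,0,\rho)=\infty$.
\item With $S=S(t,s,\eta)$ and absolute constants $c,C>0$,
\[
 cS-C\le\frac1\eta\int_\eta^{2\eta}\Psi(t,s,\rho)\,\d\rho
 \le\frac1\eta\int_\eta^{2\eta}\log\|\E(t,s,\rho)\|^{-2}\,\d\rho\le C(1+S).
\]
\item Under {\rm(U)} we have $\Psi(t,0,\rho)\ge cS(t,0,\rho)-C$. If $b$ is $T$-periodic and not a.e.\ zero, the
monodromy matrix satisfies $\sup_t\|\E(t+T,t,\rho)\|\le\e^{-c[\rho]^2}$. Here $c,C>0$ depend on $b$ only.
\item If $b\ge b_0>0$ on $[s,t]$ with $1/b_0$ Lipschitz and $0\le(1/b_0)'\le1$, then with absolute constants
\[
 \Psi(t,s,\rho)\ge c\int_s^t\min\big(\rho^2g(\tau),b_0(\tau)\big)\,\d\tau-C\big(1+b_0(s)g(s)\big).
\]
\end{enumerate}
\end{thm}

Part (4) contains the contraction statements of \cite[Theorem 1.1]{Wir08}, now for all $\xi\ne0$, for the first power
of the monodromy matrix, and for coefficients which may be unbounded or vanish on intervals.

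{\bf Remark.} For arbitrary $b$, an estimate $\|\E(t,s,\rho)\|\le C\e^{-c[\rho]^2(t-s)}$ for all $s\le t$ and
$\rho$ is equivalent to a bound $\Psi(t,s,\rho)\ge c'[\rho]^2(t-s)-C'$. One direction is (1). For the other, cut
$[s,t]$ into intervals whose length is a large multiple of $[\rho]^{-2}$ and use (2) and \eqref{eq:add}.
On the other hand, the average in (3) cannot be dropped. Take two pulses of $\nu$-mass $a$ at distance
$\pi/(2\rho)$, as in the pulsating damping of \cite{GGH16}. In the limit of short pulses $\|\E\|=\e^{-a}$,
whereas $\Psi\le1$.

\section{Estimates for solutions}\label{sec2}

We write $\hat u=\Phi_1(t,\rho)\hat u_1+\Phi_2(t,\rho)\hat u_2$, so that
\begin{equation}\label{eq:Phi}
 \E(t,0,\rho)=\begin{pmatrix}\Phi_1&\rho\Phi_2\\ \rho^{-1}\partial_t\Phi_1&\partial_t\Phi_2\end{pmatrix},\qquad
 \partial_t\Phi_j=\frac1{\Lambda(t)}\Big(\delta_{j2}-\rho^2\int_0^t\Lambda\Phi_j\,\d\tau\Big).
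\end{equation}
Since $|\Phi_1|\le1$, the second formula shows that for every $b$
\begin{equation}\label{eq:low}
 \Phi_1\ge\tfrac12\quad\text{and}\quad-\partial_t\Phi_1\ge\tfrac12\rho^2g(t)\qquad\text{if }\rho^2G(t)\le\tfrac12 .
\end{equation}

\subsection{Decay of the energy}
Suppose that $\int_0^\infty b=G(\infty)=\infty$. By \eqref{eq:gblock}, $G(t)\lesssim\sum l_k^2$, so
$S(t,0,\eta)\to\infty$ for every $\eta$. By Theorem~\ref{thm1}(3), $\Psi_\infty=\Psi(\infty,0,\cdot)$ is
unbounded on every interval $[\eta,2\eta]$. Now $\Psi_\infty^{1/2}$ is even and subadditive on $\R$, because
$|\sin|$ is. If $\Psi_\infty$ were finite on a set of positive measure, it would be bounded on some set $Z$ of positive
measure, and hence on $Z-Z$. By Steinhaus' theorem $Z-Z$ is a neighbourhood of $0$, a contradiction. So
$\E(t,0,\rho)\to0$ for a.e.\ $\rho$, and by dominated convergence the energy of every solution tends to zero.

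If $\int_0^\infty b$ or $G(\infty)$ is finite, then $\Psi_\infty<\infty$ everywhere by \eqref{eq:triv}. By
Theorem~\ref{thm1}(2) the Hilbert--Schmidt norm of $\E(t,0,\rho)$ decreases to a positive limit for every
$\rho$. Let $\chi$ be the indicator function of an annulus. Then one of the two solutions with $V(0)=(\chi,0)^T$
and $V(0)=(0,\chi)^T$ keeps positive energy in the limit.

\begin{thm}\label{thm2}
Let $b\ge0$ be locally integrable. Then $\|\nabla u(t,\cdot)\|_{L^2}+\|u_t(t,\cdot)\|_{L^2}\to0$ for all data in
$H^1\times L^2$ if and only if $\int_0^\infty b=\infty$ and $G(\infty)=\infty$.
\end{thm}

\subsection{Admissible rates}\label{sec22}
Let $A(t)=\int_0^t\Lambda=g(t)\Lambda(t)$. We call a non-decreasing function $\Gamma\ge1$ an
\emph{admissible rate} if for every $N$, with constants depending on $N$,
\begin{gather}
 \e^{-\Psi(t,0,\rho)}\lesssim\big(1+[\rho]^2\Gamma(t)\big)^{-N}\qquad(t\ge0,\ \rho>0),\label{eq:A1}\\
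 \Lambda(t)\gtrsim(1+t)^N,\qquad\frac{A(t)}{A(s)}\gtrsim\Big(\frac{\Gamma(t)}{\Gamma(s)}\Big)^N
 \qquad(0<s\le t).\label{eq:A2}
\end{gather}
By \eqref{eq:triv}, condition \eqref{eq:A1} with $\rho=1$ implies $\Lambda\gtrsim\Gamma^N$.

For $\Gamma=1+G$, \eqref{eq:A2} follows from \eqref{eq:A1}. Indeed, $\Lambda\gtrsim\Gamma^N$ and the second
inequality in \eqref{eq:gG} give the first part. Taking $\rho^2=1/\Gamma(s)$ in \eqref{eq:A1} and using
\eqref{eq:add} and \eqref{eq:triv}, we get $\Lambda(t)/\Lambda(s)\gtrsim(\Gamma(t)/\Gamma(s))^N$. For the second part
we may assume $\Gamma(t)\ge4\Gamma(s)$ and choose $r\in(s,t)$ with $\Gamma(r)=\Gamma(t)/2$. Then
\[
 \frac{A(s)^2}{\Lambda(s)^2}\le2\Gamma(s)\le\frac{\Gamma(t)}2=\int_r^t\frac A\Lambda\,\d\tau
 \le\frac{A(t)(t-r)}{\Lambda(r)}\le\frac{A(t)^2}{\Lambda(r)^2},
\]
so $A(t)/A(s)\ge\Lambda(r)/\Lambda(s)\gtrsim(\Gamma(t)/\Gamma(s))^N$. We now check admissibility in four cases.

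(a) \emph{Let $b^2G\to\infty$ and $\Gamma=1+G$.} By \eqref{eq:gG} we have $tb\to\infty$. Given $M\ge1$, put
$b_0=M\Gamma^{-1/2}$. Then $0\le(1/b_0)'\le1$ by \eqref{eq:gG}, and $b\ge b_0$ on some half-line $[s,\infty)$. There
$g(t)\le g(s)K(t,s)+1/(2b_0(t))$. After enlarging $s$ we thus have $g\le1/b_0$, and so $\Gamma'/\Gamma\le b_0/M^2$.
Consequently, for $t\ge s$ and with constants independent of $M$,
\begin{equation}\label{eq:minM}
 \min(\rho^2g,b_0)\gtrsim\Gamma'\min\Big([\rho]^2,\frac M\Gamma\Big)\ge\frac{M[\rho]^2\,\Gamma'}{M+[\rho]^2\Gamma}.
\end{equation}
Theorem~\ref{thm1}(5) gives $\Psi(t,0,\rho)\ge cM\log(1+[\rho]^2\Gamma(t))-C_M$. As $M$ is arbitrary,
\eqref{eq:A1} holds.

(b) \emph{Let $tb\to\infty$ and $0\le\Gamma'\lesssim\min(g,\Gamma/t)$ for large $t$.} Put $b_0=M/(1+t)$. For large $t$
we have $b\ge b_0\gtrsim M\Gamma'/\Gamma$, so \eqref{eq:minM} and \eqref{eq:A1} follow again. As in (a),
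$g\le1/b_0$ for large $t$. Hence $A'/A=1/g\gtrsim M\Gamma'/\Gamma$, which together with $tb\to\infty$ gives
\eqref{eq:A2}. If $b\lesssim(1+t)^\gamma$ with $|\gamma|<1$, then restricting the integral for $g(t)$ to
$[t-t^{-\gamma}/2,t]$ shows that $g\gtrsim t^{-\gamma}$ for $t\ge1$. So we may then take $\Gamma=(1+t)^{1-\gamma}$.

(c) \emph{Let $\Gamma=1+G$ and}
\begin{equation}\label{eq:env}
 (1+t)^{-\kappa}\lesssim b(t)\lesssim(1+t)^\gamma,\qquad0\le\kappa<1,\quad-\kappa\le\gamma<1,
\end{equation}
\emph{with $2\kappa+\gamma\le1$.} Here $t^{-\gamma}\lesssim g\lesssim t^\kappa$ for $t\ge1$, and
Theorem~\ref{thm1}(5) applies with $b_0=c(1+t)^{-\kappa}$ from some fixed time $s\ge1$ on. Let $t\ge2s$ and
$x=[\rho]^2t^{1-\gamma}$. On $[s,t]$ we have $b_0\gtrsim g\,t^{-2\kappa}\ge g\,t^{\gamma-1}$, hence
$\min(\rho^2g,b_0)\gtrsim[\rho]^2g/(1+x)$. The integral of $\min(\rho^2g,b_0)$ over $[t/2,t]$ is
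$\gtrsim\min(x,t^{1-\kappa})$, and $x\le t^{1-\gamma}$. With $\theta=\min(1,\frac{1-\kappa}{1-\gamma})$ we obtain
\[
 1+\Psi(t,0,\rho)\gtrsim\frac{[\rho]^2\Gamma(t)}{1+x}\qquad\text{and}\qquad1+\Psi(t,0,\rho)\gtrsim(1+x)^\theta .
\]
So $(1+\Psi)^{1+1/\theta}\gtrsim[\rho]^2\Gamma$, which implies \eqref{eq:A1}.

(d) \emph{Let $\Gamma=1+G$, and assume {\rm(U)} and that for every $N$}
\begin{equation}\label{eq:S}
 S(t,0,\eta)\ge N\log\big(1+\eta^2(1+G(t))\big)-C_N,\qquad t\ge0,\quad0<\eta\le1 .
\end{equation}
Since $S$ is non-decreasing in $\eta$, Theorem~\ref{thm1}(4) gives \eqref{eq:A1}. If $l_k\approx1$, then $g$ is bounded
by \eqref{eq:gblock}, $1+G\approx1+t$ by \eqref{eq:gG}, and \eqref{eq:S} holds.

\begin{thm}\label{thm3}
The rate $1+G$ is admissible under each of the following conditions:
\begin{enumerate}
\item $b(t)^2G(t)\to\infty$;
\item \eqref{eq:env} holds with $2\kappa+\gamma\le1$;
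\item {\rm(U)} and \eqref{eq:S} hold; this includes all periodic $b$ which are not a.e.\ zero.
\end{enumerate}
If merely $tb(t)\to\infty$, then every locally absolutely continuous non-decreasing $\Gamma\ge1$ with
$\Gamma'\lesssim\min(g,\Gamma/t)$ for large $t$ is admissible. In particular $(1+t)^{1-\gamma}$ is admissible if
$tb(t)\to\infty$ and $b\lesssim(1+t)^\gamma$, $|\gamma|<1$.
\end{thm}

The last statement confirms the suggestion of \cite{GG24} for all power profiles $(1+t)^\gamma$, $|\gamma|<1$.
Condition (1) covers every measurable $b\approx1/L$, where $L>0$, $L'\to0$ and $\int_0^\infty L=\infty$. Indeed, the
equation $L\,(g/L)'=1-(2bL+L')\,g/L$ shows that $g\approx L$ for large $t$, and $(L^2)'=o(L)$ then gives $L^2=o(G)$.
In this class $1+G\approx1+\int_0^t1/b$, so the estimates below include \eqref{eq:conj}. The class contains the power
profiles of \cite{VL21} and all $b$ with $tb\to\infty$, $|b'|\lesssim b/(1+t)$ and $1/b\notin L^1$.

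\subsection{Energy estimates}
Let $\Gamma$ be admissible and $N$ arbitrary. Theorem~\ref{thm1}(1) gives
\begin{equation}\label{eq:high}
 \|\E(t,0,\rho)\|\lesssim(1+[\rho]^2\Gamma)^{-N},
\end{equation}
which is all we need for $\rho\ge1$. For $\rho\le1$ it controls $\Phi_1$, but we have to gain a factor $\rho$ for
$\Phi_2$. Put
\[
 h_1(t)=\int_t^\infty\frac{\d\tau}{\Lambda(\tau)},\qquad
 h_2(t)=\int_t^\infty\frac1{\Lambda(\tau)}\int_0^\tau\Lambda h_1\,\d\sigma\,\d\tau,\qquad h=h_1(0).
\]
By \eqref{eq:A2} and the monotonicity of $\Lambda$ we have $h_1\lesssim\Lambda^{-7/8}$ and
$h_2\lesssim\Lambda^{-5/8}$. The function $y=\Phi_2-h\Phi_1+h_1+\rho^2h_2$ solves
\[
 y''+2by'+\rho^2y=\rho^4h_2,\qquad y(0)=\rho^2h_2(0),\quad y'(0)=0 .
\]
By \eqref{eq:add} and \eqref{eq:triv}, $\|\E(t,s,\rho)\|\lesssim\Lambda(s)^{1/2}\e^{-\Psi(t,0,\rho)/2}$. Since
$\Lambda^{1/2}h_2$ is integrable, Duhamel's formula gives $|y|\lesssim\rho^2\e^{-\Psi(t,0,\rho)/2}$. With
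$\Lambda\gtrsim\Gamma^N$ we conclude that for $\rho\le1$
\begin{equation}\label{eq:Phi2}
 |\Phi_2-h\Phi_1|\lesssim\rho^2(1+\rho^2\Gamma)^{-N}+\Gamma^{-N},\qquad|\Phi_1|+|\Phi_2|\lesssim(1+\rho^2\Gamma)^{-N}.
\end{equation}
For $\tau\le t$, \eqref{eq:A2} then implies $|\Phi_j(\tau,\rho)|\lesssim(1+\rho^2\Gamma(t))^{-N}(A(t)/A(\tau))^{1/2}$.
Inserting this into \eqref{eq:Phi} and using $\Lambda=A'$ we obtain
\begin{equation}\label{eq:Phit}
 |\partial_t\Phi_j|\lesssim\rho^2g\,(1+\rho^2\Gamma)^{-N}+\Gamma^{-N},\qquad\rho\le1 .
\end{equation}
Plancherel's theorem turns \eqref{eq:high}--\eqref{eq:Phit} into the following estimates.

\begin{thm}\label{thm4}
If $\Gamma$ is admissible, then for all $k,N\ge0$ the solution of \eqref{eq:CP} satisfies
\begin{align*}
 \||\D|^ku(t,\cdot)\|_{L^2}&\lesssim\Gamma(t)^{-k/2}\big(\|u_1\|_{H^k}+\|u_2\|_{H^{k-1}}\big),\\
 \||\D|^ku_t(t,\cdot)\|_{L^2}&\lesssim\big(g(t)+\Gamma(t)^{-N}\big)\Gamma(t)^{-1-k/2}
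 \big(\|u_1\|_{H^{k+1}}+\|u_2\|_{H^k}\big).
\end{align*}
\end{thm}

For no coefficient $b$ can the factors $(1+G)^{-k/2}$ and $g\,(1+G)^{-1-k/2}$ be improved. To see this, apply
\eqref{eq:low} to the data
\begin{equation}\label{eq:test}
 \hat u_1(\xi)=\psi\big(\sqrt{2+2G(t)}\,\xi\big),\qquad u_2=0,
\end{equation}
where $\psi\not\equiv0$ is smooth and supported in $\frac12<|\xi|<1$.

There is also a necessary condition. Suppose that for all integers $k\ge0$
\begin{equation}\label{eq:all}
 \||\D|^{k+1}u(t,\cdot)\|_{L^2}+\||\D|^ku_t(t,\cdot)\|_{L^2}\lesssim(1+G(t))^{-\frac{k+1}2}
 \big(\|u_1\|_{H^{k+1}}+\|u_2\|_{H^k}\big).
\end{equation}
Concentrating the data near one frequency gives $\rho^{k+1}\|\E(t,0,\rho)\|\lesssim(1+G)^{-(k+1)/2}$ for $\rho\le2$.
The last inequality in Theorem~\ref{thm1}(3) now implies \eqref{eq:S}. Conversely, if $1+G$ is admissible, then
\eqref{eq:all} follows from Theorem~\ref{thm4} and $g^2\le2G$.

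\begin{thm}\label{thm5}
For every locally integrable $b\ge0$, condition \eqref{eq:S} is necessary for the estimates \eqref{eq:all}. Under
{\rm(U)} it is necessary and sufficient.
\end{thm}

\subsection{Dispersive estimates}
Let $1\le p\le2\le q\le\infty$ and $1/r=1/p-1/q$. By the Hausdorff--Young and H\"older inequalities a Fourier
multiplier in $L^r$ maps $L^p$ to $L^q$. For large $N$ the $L^r$-norm of $|\xi|^k(1+|\xi|^2\Gamma)^{-N}$ is
$\lesssim\Gamma^{-k/2-n/(2r)}$. This settles $\rho\le1$ by \eqref{eq:Phi2} and \eqref{eq:Phit}. For $\rho\ge1$ we use
\eqref{eq:high} and $\langle\xi\rangle^{-r_p}\in L^r$ for $r_p>n/r$. We write
$\|f\|_{H^{p,s}}=\|\langle\D\rangle^sf\|_{L^p}$.

\begin{thm}\label{thm6}
Let $\Gamma$ be admissible, $1\le p\le2\le q\le\infty$, $d=\frac n2(\frac1p-\frac1q)$ and $r_p>2d$. Then for all
$k,N\ge0$
\begin{align*}
 \||\D|^ku(t,\cdot)\|_{L^q}&\lesssim\Gamma(t)^{-\frac k2-d}\big(\|u_1\|_{H^{p,r_p+k}}+\|u_2\|_{H^{p,r_p+k-1}}\big),\\
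 \||\D|^ku_t(t,\cdot)\|_{L^q}&\lesssim\big(g(t)+\Gamma(t)^{-N}\big)\Gamma(t)^{-1-\frac k2-d}
 \big(\|u_1\|_{H^{p,r_p+k+1}}+\|u_2\|_{H^{p,r_p+k}}\big).
\end{align*}
\end{thm}

For $\Gamma=1+G$ the powers are again sharp, as one sees by pairing the solution for the data \eqref{eq:test} with $u_1$.

\subsection{Diffusion phenomenon}
Assume that $\Gamma=1+G$ is admissible. We compare $u$ with the solution of
\begin{equation}\label{eq:heat}
 w_t=g(t)\Delta w,\qquad w(0,\cdot)=u_1+hu_2,\qquad h=\int_0^\infty\frac{\d\tau}{\Lambda(\tau)} .
\end{equation}
We have $\hat u-\hat w=(\Phi_1-\e^{-\rho^2G})(\hat u_1+h\hat u_2)+(\Phi_2-h\Phi_1)\hat u_2$. The last multiplier is
$\mathcal O(\Gamma^{-1})$ by \eqref{eq:high} and \eqref{eq:Phi2}. For the first one we use the classical Riccati
substitution. As long as $\Phi_1>0$, the function $v=-\partial_t\Phi_1/(\rho^2\Phi_1)$ satisfies
\begin{equation}\label{eq:Ric}
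 (\Lambda v)'=\Lambda+\rho^2\Lambda v^2,\qquad v(0)=0,\qquad\Phi_1=\exp\Big(-\rho^2\int_0^tv\,\d\tau\Big).
\end{equation}
Fix $t>0$ and let $g_*=g_*(t)=\max_{[0,t]}g$. Suppose $\rho g_*<1/2$. As long as $v\le2g_*$, \eqref{eq:Ric} gives
$g\le v\le(1+4\rho^2g_*^2)g<2g_*$. So these bounds hold on all of $[0,t]$, and
\[
 0\le\e^{-\rho^2G}-\Phi_1\le\min\big(1,\,4\rho^4g_*^2G\e^{-\rho^2G}\big)\lesssim\frac{1+g_*^2}{\Gamma}.
\]
If $\rho g_*\ge1/2$, both $|\Phi_1|$ and $\e^{-\rho^2G}$ are $\lesssim(1+[\rho]^2\Gamma)^{-1}\lesssim(1+g_*^2)/\Gamma$.

For a converse, suppose that $\Phi_1(\cdot,\rho)>0$ on $[0,\tau]$. By \eqref{eq:Ric}, $\Lambda v\ge A$ and
$(-1/(\Lambda v))'\ge\rho^2/\Lambda$. Hence $\rho^2A(\sigma)\int_\sigma^\tau\Lambda^{-1}\le1$ for $0<\sigma<\tau$. For
$\sigma=\tau-g(\tau)/2$ we have $A(\sigma)\ge g(\tau)\Lambda(\tau)/2$ and
$\int_\sigma^\tau\Lambda^{-1}\ge g(\tau)/(2\Lambda(\tau))$, so $\rho g(\tau)\le2$. The smallest $\rho_1$ for which
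$\Phi_1(\cdot,\rho_1)$ has a zero in $[0,t]$ therefore satisfies $\rho_1\le2/g_*$. Zeros are simple, so an interior zero
would persist for smaller $\rho$. Thus $\Phi_1(t,\rho_1)=0$, and
$\sup_\rho|\Phi_1-\e^{-\rho^2G}|\ge\exp(-4G/g_*^2)$. Finally, if $G\to\infty$, then $g_*^2/G\to0$ is equivalent to
$g^2/G\to0$.

\begin{thm}\label{thm7}
If $1+G$ is admissible, the solutions of \eqref{eq:CP} and \eqref{eq:heat} satisfy
\[
 \|u(t,\cdot)-w(t,\cdot)\|_{L^2}\lesssim\frac{1+g_*(t)^2}{1+G(t)}\big(\|u_1\|_{L^2}+\|u_2\|_{L^2}\big).
\]
If in addition $G(\infty)=\infty$, the norm of $(u_1,u_2)\mapsto u(t,\cdot)-w(t,\cdot)$ from $L^2\times L^2$ to $L^2$
tends to zero if and only if $g^2/G\to0$.
\end{thm}

By (a) in Section~\ref{sec22}, $b^2G\to\infty$ implies $g^2/(1+G)\to0$. For periodic $b$ the function $g$ approaches a
periodic function exponentially fast. If $\alpha$ is the mean of that function, then $G(t)=\alpha t+\mathcal O(1)$, and we
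recover the rate $(1+t)^{-1}$ of \cite{Wir08} for the comparison with $w_t=\alpha\Delta w$.

\subsection{Counter-examples}
Let $R(t)$ be the norm of $(u_1,u_2)\mapsto\nabla u(t,\cdot)$ from $H^1\times L^2$ to $L^2$. Then
$R(t)\gtrsim\rho|\Phi_1(t,\rho)|$ for all $\rho\le1$. The first two examples use a sudden drop of the dissipation, which
makes $G$ grow quickly while the energy hardly changes.

Suppose that $b=\beta$ on $[s,s+2/\beta]$ and $22\beta^2(1+G(s))\le1$. Put $\rho^2=1/(2+2G(s))$. Then
$\Phi_1(s,\rho)\ge1/2$ by \eqref{eq:low}. On this interval $\partial_t\Phi_1$ is a damped oscillation of frequency
$\sqrt{\rho^2-\beta^2}>\pi\beta$, so it vanishes at some $t\in[s+1/\beta,s+2/\beta]$. By \eqref{eq:Q} and $q\le2$,
the solution $V=(\rho\Phi_1,\partial_t\Phi_1)^T$ satisfies $|V(t)|\ge\e^{-4}|V(s)|$. Also $K\ge\e^{-2}$ on
$[s,s+1/\beta]$. Hence, with absolute constants,
\begin{equation}\label{eq:drop}
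 R(t)\gtrsim(1+G(s))^{-1/2},\qquad G(t)\gtrsim\beta^{-2}.
\end{equation}

For the first example take $T_1$ large, $\beta_j=T_j^{-1}\log T_j$ and $T_{j+1}=\exp(1/\beta_j)$. Let $b$ be smooth and
non-increasing with $b=\beta_1$ on $[0,T_1]$ and $b=\beta_j$ on $[T_j,T_{j+1}-1]$. Then $tb(t)\to\infty$, and
$G(T_j)\le T_j\log T_j$ for $j\ge2$ by \eqref{eq:gG}. So \eqref{eq:drop} applies with $s=T_j$ for large $j$, at a time
$t\approx T_j$.

For the second example let $\kappa,\gamma$ be as in \eqref{eq:env} with $2\kappa+\gamma>1$. Put
$b=\beta_j=(1+T_j)^{-\kappa}$ on $[T_j,T_j+2/\beta_j]$ and $b=(1+t)^\gamma$ elsewhere. If $T_j$ grows fast enough, then
$G(T_j)\lesssim T_j^{1-\gamma}=o(\beta_j^{-2})$ by \eqref{eq:gG}. By \eqref{eq:drop}, $R\sqrt G$ is unbounded.

The third example is a resonance. Put $b=2^{-j}$ on $H_j=[4^j,4^j+\pi]$, $j\ge1$, and $b=(1+t)^2$ elsewhere. Then
$tb(t)\to\infty$, and $G(\infty)=\infty$ since each $H_j$ contributes at least a fixed amount. Pairs $(\sigma,\tau)$ with
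an entry in $\bigcup H_j$ contribute at most $2\sum\nu(H_j)<\infty$ to $\Psi(\infty,0,1)$. For the other pairs we cut the
$H_j$ out of the time axis. This leaves $\sin^2(\tau-\sigma)$ unchanged and does not decrease $K$. By \eqref{eq:triv} and
\eqref{eq:gG} for the resulting coefficient, these pairs contribute at most $\int_0^\infty(1+t)^{-2}\d t$. So
$\E(t,0,1)\not\to0$ by Theorem~\ref{thm1}(2).

\begin{thm}\label{thm8}
\begin{enumerate}
\item There is a smooth, positive, non-increasing $b$ with $tb(t)\to\infty$ such that along a sequence $t\to\infty$
\[
 R(t)\gtrsim\frac1{\sqrt{t\log t}},\qquad\text{while}\qquad
 \Big(1+\int_0^t\frac{\d\tau}{b(\tau)}\Big)^{-1/2}\le(1+G(t))^{-1/2}\lesssim\frac{\log t}t .
\]
In particular the conjectured estimate \eqref{eq:conj} is false.
\item The estimate $R\lesssim(1+G)^{-1/2}$ holds for all measurable $b$ satisfying \eqref{eq:env} if and only if
$2\kappa+\gamma\le1$.
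\item There is a $b$ with $tb(t)\to\infty$ and $G(\infty)=\infty$ for which the norm of
$(u_1,u_2)\mapsto(\nabla u,u_t)(t,\cdot)$ from $H^1\times L^2$ to $L^2$ does not tend to zero.
\end{enumerate}
\end{thm}

Part (1) is extremal up to logarithms, since Theorems~\ref{thm3} and~\ref{thm4} give $R\lesssim(1+t)^{-1/2}$ for every
bounded $b$ with $tb(t)\to\infty$. One question is left open. Without (U), condition \eqref{eq:S} is necessary and
\eqref{eq:A1} with $\Gamma=1+G$ is sufficient for \eqref{eq:all}, but we have no explicit condition which is both.

\end{document}
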